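\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Zall}{Z_{\mathrm{all}}}
\newcommand{\Zdiag}{Z_{\{\mathrm{SW},\mathrm{NE}\}}}

\title{A code for permutations and permutominoes\\ with interior points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Square permutations and convex permutominoes are the permutations and permutominoes without interior points. Duchi encoded both by marked words, and so explained why each generating function is a dominant rational term minus an algebraic one.

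We extend both results to any number $k$ of interior points. For permutations we obtain one identity for all $k$ and reduce it to three quadratic recurrences. This proves the form of the generating functions conjectured from work of Disanto, Duchi, Rinaldi and Schaeffer. For permutominoes we prove that the generating function is always rational in the Catalan series, with a dominant pole of order exactly $k+2$ when $k\neq1$. We compute it for $k=2$, where a second pole appears.
\end{abstract}

\section{Introduction}

A point of a planar set is \emph{interior} if each of its four open quadrants meets the set. Permutations without interior points are called \emph{square}, and permutominoes without interior turnpoints are called \emph{convex}. Their generating functions by size are
\begin{align}
Sq(t)&=\frac{t^2}{1-4t}\Big(2+\frac{2t}{1-4t}\Big)-\frac{4t^3}{(1-4t)^{3/2}},\label{eq:sq}\\
Cp(t)&=\frac{t^2}{1-4t}\Big(2+\frac{2t}{1-4t}\Big)-\frac{t^2}{(1-4t)^{3/2}}.\label{eq:cp}
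\end{align}
The first formula is due to Mansour and Severini~\cite{MS}, with other proofs in~\cite{DP,ALRVW}. The second is due to Boldi \emph{et al.}~\cite{BLRS} and to Disanto \emph{et al.}~\cite{DFPR}. Duchi~\cite{Duchi} explained their resemblance. She injected both classes into one set of marked words, counted by the rational term, and factored the words that are not codes.

Less is known when there are $k>0$ interior points. For permutations, Disanto, Duchi, Rinaldi and Schaeffer~\cite{DDRS} proved that the generating function by number of non-interior points is a rational function $R_k(u)$ of the Catalan series $u=1+tu^2$. Their computation could be carried out for $k=1,2,3$, and gave
\begin{equation}\label{eq:conj}
R_k(u)=\frac{8(u-1)^4u^{k-3}}{(2-u)^{4k+4}}\,Q_k(u),\qquad Q_k\text{ a polynomial},\quad Q_k(2)=2^{4k-1}k!.
\end{equation}
Borga, Duchi and Slivken~\cite[Section~2]{BDS} record the conjecture that \eqref{eq:conj} holds for all $k\ge1$, together with the open problem of finding $R_k$ explicitly. They determine the first-order asymptotics for $k=o(\sqrt n)$, which gives the value $Q_k(2)$ if the form of $R_k$ is granted. For permutominoes we know of no result with $k>0$. The nearest work concerns ordinary polygons with one or two indentations, see~\cite{JJG}.

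In this article we treat every $k$ for both classes. For permutations we add a third letter and weights to Duchi's words. Her identity then holds, in the same shape, for the series of \emph{all} permutations by size and number of interior points. We deduce simple recurrences and prove \eqref{eq:conj}. For permutominoes we cut the code into boundedly many words. We find that the generating function always consists, like \eqref{eq:cp}, of a dominant rational term and a rational multiple of $\sqrt{1-4t}$.

Section~\ref{sec:def} contains the definitions and Section~\ref{sec:main} the statements. Sections~\ref{sec:perm} and~\ref{sec:ode} prove the results on permutations. Sections~\ref{sec:code}, \ref{sec:growth} and~\ref{sec:two} prove those on permutominoes.

\section{Definitions and motivations}\label{sec:def}

Throughout, we write
\[
\rho=\sqrt{1-4t},\qquad u=\frac{2}{1+\rho},\qquad \zeta=u-1=tu^2,\qquad \theta=t\frac{\partial}{\partial t},\qquad p=1-q.
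\]
The number of letters $A$ in a word $w$ is $|w|_A$.

\subsection{Permutations}
A point of a planar set is a \emph{NW record} if its open north-west quadrant misses the set. NE, SE and SW records are defined in the same way, so a point is interior when it is a record of no kind. We view a permutation $\sigma$ as the set of points $(i,\sigma(i))$. Let
\[
S=\sum_{n\ge2}S_n(q)t^n,\qquad T=\sum_{n\ge1}T_n(q)t^n,\qquad P=\sum_{n\ge0}P_n(q)t^n.
\]
Each of $S_n,T_n,P_n$ counts all permutations of size $n$, and $q$ marks
\begin{itemize}
\item in $S_n$, the interior points;
\item in $T_n$, the points that are not NW, SE or SW records;
\item in $P_n$, the points that are not NW or SE records.
\end{itemize}
At $q=0$ these series count the square, triangular and parallel permutations of~\cite{Duchi}. For a series $f$ in $q$ we put $f^{(k)}=[q^k]f$. Thus $R_k(u)=t^{-k}S^{(k)}(t)$.

\subsection{Permutominoes}
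A \emph{permutomino} of size $n$ is a simple closed rectilinear curve whose sides lie on the lines $x=i$ and $y=i$, $1\le i\le n$, with exactly one side on each line. We orient it clockwise. Its vertices are called \emph{turnpoints}. Let $Cp^{(k)}(t)$ be the generating function by size of permutominoes with exactly $k$ interior turnpoints. Then $Cp^{(0)}=Cp$.

As in \cite[Section~2.3]{Duchi}, permutations and permutominoes are the shapes of generic point sets and polygons on a large grid. The parameter $k$ measures how far such a configuration is from being horizontally and vertically convex.

\section{Main results}\label{sec:main}

\subsection{The horizontal-vertical encoding with interior points}
Define $g_a\in\Z[[q]]$ for all $a\in\Z$ by
\[
g_0=1,\qquad g_{a+1}=(1-aq)\,g_a .
\]
A \emph{marked word} of size $m+2$ consists of
\begin{itemize}
\item words $h\in\{U,D,I\}^m$ and $v\in\{L,R,I\}^m$ with the same number $j$ of letters $I$,
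\item and a mark $a$ with $0\le a\le |v|_L+1$.
\end{itemize}
It determines integers $b,c,d$ by
\[
a+b=|v|_L+1,\quad b+c=|h|_U+1,\quad c+d=|v|_R+1,\quad d+a=|h|_D+1,
\]
and its weight is $j!\,q^jg_ag_bg_cg_d$. The marked words with $j=0$ are those of~\cite{Duchi}. For $a,b,c,d\in\Z$ and $j=m+2-(a+b+c+d)$ put
\[
\nu_m(a,b,c,d)=\frac{m!^2\,q^j}{j!\,(a+b-1)!\,(b+c-1)!\,(c+d-1)!\,(d+a-1)!},
\]
with value $0$ if a factorial has a negative argument. The generating function of marked words is
\[
M=\sum_{m\ge0}t^{m+2}\sum_{a,b\ge0}\ \sum_{c,d\in\Z}g_ag_bg_cg_d\,\nu_m(a,b,c,d).
\]
We also need
\[
V_a=\sum_{m\ge0}t^m\sum_{b,c,d\in\Z}g_bg_cg_d\,\nu_m(a,b,c,d),\qquad W=pV_0+V_{-1}.
\]
All inner sums are finite. Finally let ${}_2F_0(\alpha,\beta;z)=\sum_j(\alpha)_j(\beta)_jz^j/j!$, with rising factorials.

\begin{theorem}\label{thm:perm}
The generating function of all permutations by size and number of interior points is
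\begin{equation}\label{eq:main}
S=M-2t^2\,T\,W,
\end{equation}
where
\begin{equation}\label{eq:Texp}
T=\sum_{a\ge0}g_at^{a+1}\,\frac{{}_2F_0(1/q+a,\,1/q+a;\,qt)}{{}_2F_0(1/q-1,\,1/q;\,qt)}.
\end{equation}
For every $k$, the series $M^{(k)}$ and $W^{(k)}$ belong to $\Q[t,(1-4t)^{-1}]$.
\end{theorem}

At $q=0$ we have $T=t/\rho$ and $W=2/(1-4t)$. Then \eqref{eq:main} is, term by term, the identity that Duchi's bijection gives for \eqref{eq:sq}.

For permutominoes, the code is a tuple of words on alphabets of at most two letters, attached to a \emph{skeleton}. The precise definitions are in Section~\ref{sec:code}.

\begin{theorem}\label{thm:mino}
For each $k$, the permutominoes with $k$ interior turnpoints have finitely many skeletons. Those with a given skeleton are in bijection with the balanced tuples of words whose decoded curve has no crossing.

We have $Cp^{(1)}=0$, and for every $k\ne1$,
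\[
Cp^{(k)}(t)=\frac{A_k(t)}{(1-4t)^{k+2}}-\frac{B_k(t)}{(1-4t)^{k+3/2}},
\]
where $A_k,B_k\in\Q(t)$ are regular at $1/4$ and $A_k(1/4)>0$. Their nonzero poles have the form $1/(4\cos^2\pi r)$ with $r\in\Q$. In particular, the number of permutominoes of size $n$ with $k$ interior turnpoints is asymptotic to $c_k\,n^{k+1}4^n$ for a rational $c_k>0$.
\end{theorem}

\subsection{Enumerative consequences}
The series $M$ and $W$ can be eliminated from \eqref{eq:main}.

\begin{theorem}\label{thm:rec}
With $P_0=1$, $T_1=1$, $S_2=2$ and $S_3=6$, we have
\begin{align*}
P_{n+1}&=(n+1)q\,P_n+(1-q)\sum_{i=0}^{n}P_iP_{n-i}&&(n\ge0),\\
T_{n+1}&=\big(2+(n-1)q\big)T_n+(1-q)\sum_{i=2}^{n}T_iP_{n-i}&&(n\ge1),\\
S_{n+1}&=\big(4+(n-3)q\big)S_n+2(1-q)\sum_{i=2}^{n-2}T_iT_{n-i}&&(n\ge3).
\end{align*}
\end{theorem}

For instance $S_5=104+16q$, $S_6=464+224q+32q^2$ and $S_7=2088+2088q+768q^2+96q^3$.

\begin{corollary}\label{cor:conj}
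For every $k\ge0$, the series $S^{(k)}$ is a Laurent polynomial in $\rho=\sqrt{1-4t}$ with exponents between $-4k-4$ and $k+3$. The coefficient of $\rho^{-4k-4}$ is $k!/2^{k+5}$. Consequently \eqref{eq:conj} holds for all $k\ge1$, with $\deg Q_k\le4k+3$.
\end{corollary}

The proof gives a direct recursion for these Laurent polynomials. For example,
\[
S^{(1)}=t^3\Big(\rho^{-8}-\tfrac{11}2\rho^{-6}+10\rho^{-5}-8\rho^{-4}+2\rho^{-3}+\tfrac12\rho^{-2}\Big).
\]
One might expect $Cp^{(k)}$ to be a Laurent polynomial in $\rho$ as well. This fails in the first new case, so Theorem~\ref{thm:mino} has to allow further poles.

\begin{proposition}\label{prop:two}
We have
\[
Cp^{(2)}(t)=\frac{4t^2(2-3t)}{(1-2t)(1-4t)^{5/2}}-\frac{4t^2(2-11t+6t^2+8t^3)}{(1-4t)^4}
=8t^4+120t^5+1200t^6+\cdots
\]
\end{proposition}

\begin{remark}
Our proof of \eqref{eq:main} uses signed weights, and we have no bijective proof of Theorem~\ref{thm:rec}. For $k\ge3$ we determine the form of $Cp^{(k)}$ and the order of its dominant pole, but not the functions $A_k$ and $B_k$ themselves.
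\end{remark}

\section{From marked words to permutations}\label{sec:perm}

In this section we prove \eqref{eq:main}. We fix the size $n=m+2$.

\subsection{Diagrams}
Put $[\ell]=\prod_{i=0}^{\ell-1}(1+iq)=1/g_{1-\ell}$ for $\ell\ge0$. Build a permutation row by row from the bottom. A point is a NW record exactly when it takes the leftmost free column. If the other points have weight $q$, a row with $i$ free columns contributes $1+(i-1)q$. So the permutations of size $\ell$ have total weight $[\ell]$. Since $g_{i+1}=q^i\,i!\binom{1/q-1}{i}$, Vandermonde's identity gives
\begin{equation}\label{eq:vdm}
[\ell]=\sum_{i\ge0}g_{i+1}\binom{\ell}{i}^2(\ell-i)!\,q^{\ell-i}.
\end{equation}
The right side counts the ways to \emph{reserve} $i$ rows and $i$ columns, with weight $g_{i+1}$, and to fill the others with points of weight $q$.

The \emph{extremal points} of a permutation are its leftmost, rightmost, top and bottom points. The \emph{NW rectangle} consists of the positions strictly above the leftmost point and strictly left of the top point. The other three rectangles are defined likewise. A non-extremal point is a record of a given kind if and only if it lies in the corresponding rectangle and is a record of that kind among the points there.

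Adjacent rectangles are disjoint. The NW and SE rectangles can meet only if the leftmost point is lower than the rightmost one. The SW and NE rectangles can meet only if it is higher.

For $\Omega\subseteq\{\mathrm{SW},\mathrm{NW},\mathrm{NE},\mathrm{SE}\}$, an \emph{$\Omega$-diagram} consists of
\begin{itemize}
\item a choice of extremal points in the $n\times n$ grid;
\item for each rectangle in $\Omega$, some number $i\ge0$ of its rows and as many of its columns, which are reserved, with weight $g_{i+1}$;
\item a permutation matrix on the rows and columns that remain.
\end{itemize}
No row or column is used twice. A non-extremal point has weight $1$ if it is a record of a kind not in $\Omega$, and weight $q$ otherwise. Let $Z_\Omega$ be the total weight. Thus $Z_\emptyset=S_n$. We write $\Zall$ when $\Omega$ contains all four kinds.

\begin{lemma}\label{lem:ie}
We have $S_n=2\Zdiag-\Zall$.
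\end{lemma}
\begin{proof}
Fix the extremal points. A rectangle that is disjoint from the other three can be added to $\Omega$ without changing the total weight. To see this, fix the points outside it and the other reservations, and apply \eqref{eq:vdm}.

If the SW and NE rectangles are disjoint, this gives $Z_\emptyset=\Zdiag$ and $Z_{\{\mathrm{NW},\mathrm{SE}\}}=\Zall$ for these extremal points. Otherwise the same holds with the two pairs exchanged. In both cases $Z_\emptyset+\Zall=\Zdiag+Z_{\{\mathrm{NW},\mathrm{SE}\}}$. After summing over the extremal points, the last two terms are equal by reflection.
\end{proof}

In a diagram with $\mathrm{SW}\in\Omega$, put $a=0$ if $(1,1)$ is a point. Otherwise let $a-1$ be the number of rows reserved by the SW rectangle. Define $b,c,d$ in the same way for NW, NE, SE.

Now let $\Omega$ contain all four kinds. Label each of the rows $2,\dots,n-1$ by $L$ if it is reserved by SW or NW or contains the leftmost point, by $R$ in the symmetric case, and by $I$ otherwise. Label the columns by $U,D,I$ likewise. The two words and $a$ determine the extremal points and the reservations. The $j$ remaining points can be placed in $j!$ ways. Hence
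\begin{equation}\label{eq:Zall}
\Zall=\sum_{a,b,c,d\ge0}g_ag_bg_cg_d\,\nu_m(a,b,c,d).
\end{equation}

\subsection{Two families of Motzkin paths}
Let $J$ be the tridiagonal matrix indexed by $\Z$ with
\[
J(i,i-1)=1,\qquad J(i,i)=2+(2i-1)q,\qquad J(i,i+1)=(1+iq)^2 .
\]
Let $J_+$ be its restriction to indices $i\ge0$, with the entry at $(0,0)$ changed from $1+p$ to $1$. Put
\[
K_m(a,c)=J^m(a,c)\,g_{1-c}^2,\qquad K^+_m(a,c)=J_+^m(a,c)\,g_{1-c}^2,
\]
with $K_m^+(a,c)=0$ for $c<0$.

\begin{lemma}\label{lem:free}
For all $a,c\in\Z$ we have $K_m(a,c)=\sum_{b,d\in\Z}g_bg_d\,\nu_m(a,b,c,d)$.
\end{lemma}
\begin{proof}
Fix $c$ and let
\[
\Phi_a(x,y)=\sum_{b\in\Z}\frac{g_b\,x^{b+c-1}y^{a+b-1}}{(b+c-1)!\,(a+b-1)!},\qquad
H_{a,a'}=e^{qxy}\,\Phi_a(x,y)\,\Phi_{a'}(y,x).
\]
The sum in the statement is the value of $(\partial_x\partial_y)^mH_{a,a}$ at the origin. For $m=0$ it equals $\delta_{a,c}\,g_{1-c}^2$.

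We have $\partial_y\Phi_a=\Phi_{a-1}$. Since $g_{b+1}+q(a+b)g_b=(1+aq)g_b$, we also have $(\partial_x+qy)\Phi_a=(1+aq)\Phi_{a+1}$. Therefore
\[
\partial_xH_{a,a'}=(1+aq)H_{a+1,a'}+H_{a,a'-1},\qquad
\partial_yH_{a,a'}=H_{a-1,a'}+(1+a'q)H_{a,a'+1}.
\]
It follows that $\partial_x\partial_yH_{a,a}=\sum_iJ(a,i)H_{i,i}$, and we conclude by induction on $m$.
\end{proof}

\begin{lemma}\label{lem:true}
We have
\[
\Zall-\Zdiag=\sum_{a,c\ge0}g_ag_c\big(K_m(a,c)-K_m^+(a,c)\big).
\]
Moreover $K_m^+(a,c)=K_m^+(c,a)$ for $a,c\ge0$. With $y_a=\sum_mK^+_m(a,0)t^m$, we have $P=y_0$ and $T=t\sum_{a\ge0}g_ay_a$.
\end{lemma}
\begin{proof}
Let $a,c\ge0$ and $0\le r,s\le\min(a,c)$. A \emph{frame} in the $m\times m$ grid consists of
\begin{itemize}
\item disjoint sets of rows $L,R$, of sizes $a-r$ and $c-s$;
\item disjoint sets of columns $U,D$, of sizes $c-r$ and $a-s$;
\item a permutation matrix on the other rows and columns.
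\end{itemize}
Its NW rectangle is the part above all of $L$ and left of all of $U$ if $r=0$, and is empty if $r>0$. Its SE rectangle is the part below all of $R$ and right of all of $D$ if $s=0$, and is empty if $s>0$. The NW records of the first rectangle and the SE records of the second have weight $1$. All other points have weight $q$. Let $N(a,c;r,s)$ be the total weight.

Delete the border rows and columns of a $\{\mathrm{SW},\mathrm{NE}\}$-diagram. Let $L$ consist of the rows reserved by SW and, if it remains, the row of the leftmost point. Define $D,U,R$ likewise. We get a frame with $r,s\le1$, where $r=1$ means that $(1,n)$ was a point and $s=1$ that $(n,1)$ was. This is reversible, so
\begin{equation}\label{eq:f1}
\Zdiag=\sum_{a,c\ge0}g_ag_c\sum_{r,s\le1}N(a,c;r,s).
\end{equation}

If $(r,s)\ne(0,0)$, one rectangle of the frame is empty. When the other is present, apply \eqref{eq:vdm} to it. For the NW rectangle this adds $b-1\ge0$ rows to $L$, above the existing ones, and $b-1$ columns to $U$, left of the existing ones. We obtain
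\begin{equation}\label{eq:f2}
g_{1-r}g_{1-s}N(a,c;r,s)=\sum_{b\in I_r,\ d\in I_s}g_bg_d\,\nu_m(a,b,c,d)\qquad\text{for }(r,s)\ne(0,0),
\end{equation}
where $I_0=\{1,2,\dots\}$ and $I_r=\{1-r\}$ for $r\ge1$.

Next consider the permutations of size $a+m+c$ with no point in the lower-left $a\times a$ square or in the upper-right $c\times c$ square. Give weight $q$ to the points that are neither NW nor SE records. We compute their total weight in two ways.

The first is the classical scan along the diagonal~\cite{Biane}. After $i$ steps, the height $\ell$ is the number of columns among the first $i$ whose point is above row $i$. Call these columns open. There are also $\ell$ open rows. The next row may take an open column, and its point is then a NW or SE record only if that column is the leftmost open one. This choice has total weight $1+(\ell-1)q$, and the same holds for the next column. A diagonal point has weight $1$ if $\ell=0$ and $q$ otherwise.

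So up steps have weight $1$, level steps $J_+(\ell,\ell)$, and down steps $(1+(\ell-1)q)^2$. The two empty squares mean that the first $a$ steps go up and the last $c$ go down. These last steps contribute $[c]^2$. In the middle part, moving the weights from down steps to up steps produces a factor $[a]^2/[c]^2$. The total is therefore $[a]^2[c]^2K_m^+(a,c)$. A half-turn now shows that $K^+_m$ is symmetric.

For the second way, let $r$ be the number of points in the first $a$ columns and top $c$ rows. Let $s$ be the number in the bottom $a$ rows and last $c$ columns. The central $m\times m$ block is a frame with the correct weight. Here $L,R,U,D$ are the lines whose point is left of, right of, above or below the block.

Given the frame, we match the rows of $L$, from the bottom, to some of the first $a$ columns. We then match the top $c$ rows to the other $r$ of these columns and to $U$. None of these points is a SE record, and each is a NW record exactly when it takes the leftmost free column. They contribute $[a][c]/[r]$. The opposite side contributes $[a][c]/[s]$. Hence
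\begin{equation}\label{eq:f3}
K^+_m(a,c)=\sum_{r,s}g_{1-r}g_{1-s}N(a,c;r,s).
\end{equation}

Recall that $g_0=g_1=1$. By \eqref{eq:Zall}--\eqref{eq:f3} and Lemma~\ref{lem:free}, both sides of the claimed identity equal
\[
\sum_{a,c\ge0}g_ag_c\Big(\sum_{b,d\ge1}g_bg_d\,\nu_m(a,b,c,d)-N(a,c;0,0)\Big).
\]

The case $a=c=0$ of the scan gives $P=y_0$. Finally, the terms with $c=0$ in \eqref{eq:f1} come from diagrams that contain the point $(n,n)$. Their NE rectangle is empty, so they have the same total weight as the permutations with $\sigma(n)=n$. Deleting this point shows that $\sum_ag_aK_m^+(a,0)=T_{m+1}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
By \eqref{eq:Zall}, $[t^n]M-\Zall$ is the weight of the marked words with $c<0$ or $d<0$. If $c<0$, then $b,d>0$ automatically. So the two cases are disjoint, and they are exchanged by $(a,b,c,d)\mapsto(b,a,d,c)$. By Lemma~\ref{lem:free}, each has weight $\sum_{a\ge0,\,c<0}g_ag_cK_m(a,c)$. Lemmas~\ref{lem:ie} and~\ref{lem:true} then give
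\[
S_n=[t^n]M-2\sum_{a\ge0}\sum_{c\in\Z}g_ag_c\big(K_m(a,c)-K_m^+(a,c)\big).
\]
Split the level step of $J$ at height $0$ into two steps, of weights $1$ and $p$. The difference $J^m-J_+^m$ counts the paths that use the second of these or step from $0$ to $-1$. Cutting at the first such step, we get for $a\ge0$
\begin{equation}\label{eq:cut}
\sum_{m\ge0}t^m\sum_{c\in\Z}g_c\big(K_m(a,c)-K^+_m(a,c)\big)=y_a\cdot t\,(pV_0+V_{-1})=t\,y_aW.
\end{equation}
Multiplying by $g_a$ and summing over $a\ge0$ proves \eqref{eq:main}.
\end{proof}

For $a=0$, equation \eqref{eq:cut} and the symmetry of $K_m^+$ also give
\begin{equation}\label{eq:PW}
tPW=V_0-T/t.
\end{equation}

\section{Recurrences for permutations}\label{sec:ode}

\begin{lemma}\label{lem:PT}
Formula \eqref{eq:Texp} holds, and
\begin{equation}\label{eq:PT}
P=1+ptP^2+qt(1+\theta)P,\qquad T=t+2tT+ptP\,(T-t)+qt(\theta-1)T.
\end{equation}
\end{lemma}
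\begin{proof}
The link between NW and SE records and quotients of ${}_2F_0$ series goes back to Dumont and Kreweras~\cite{DK}. In $\Q[q,q^{-1}][[t]]$ put
\[
F_a={}_2F_0(1/q+a,1/q+a;qt),\qquad \Delta={}_2F_0(1/q-1,1/q;qt).
\]
Comparing coefficients gives
\begin{align*}
q\theta F_a&=t(1+aq)^2F_{a+1},& F_a&=F_{a-1}+t\big(2+(2a-1)q+q\theta\big)F_a,\\
\Delta&=F_{-1}+ptF_0,& q\theta\Delta&=p(F_0-\Delta).
\end{align*}
The first three identities show that the series $t^aF_a/\Delta$ solve the system $y_a=\delta_{a,0}+t\sum_iJ_+(a,i)y_i$. This system has a unique solution in power series. Hence $y_a=t^aF_a/\Delta$, which proves \eqref{eq:Texp}. The fourth identity now gives, for any series $f$,
\[
(q\theta f)/\Delta=\big(q\theta+p(P-1)\big)(f/\Delta).
\]

The second identity at $a=0$ reads $F_0=\Delta+t(1+q\theta)F_0$. Dividing by $\Delta$ gives the equation for $P$.

Now multiply the second identity by $g_at^a$ and sum over $a\ge0$. Since $g_{a+1}+(2+(a-1)q)g_a=(3-q)g_a$, the series $G=\sum_{a\ge0}g_at^aF_a$ satisfies $G=F_{-1}+t(3-q+q\theta)G$. Dividing by $\Delta$, with $G/\Delta=T/t$ and $F_{-1}/\Delta=1-ptP$, gives the equation for $T$.
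\end{proof}

Let $\Lambda f=(1-4t)f-qt(\theta-3)f$.

\begin{lemma}\label{lem:MW}
We have $\Lambda M=2t^2+2t^3V_{-1}$ and $qt\,\theta W=p(V_0-1)-2tW$. Moreover $M^{(k)}$ and $W^{(k)}$ belong to $\Q[t,(1-4t)^{-1}]$.
\end{lemma}
\begin{proof}
With $e=a+b+c+d$ we have
\begin{align*}
\nu_{m+1}(a,b,c,d)={}&\nu_m(a-1,b,c,d)+\nu_m(a,b-1,c,d)+\nu_m(a,b,c-1,d)\\
&+\nu_m(a,b,c,d-1)+q(m-1+e)\,\nu_m(a,b,c,d).
\end{align*}
Indeed, if the left side vanishes then so does every term. Otherwise, divide by the left side and multiply by $(m+1)^2$. The first four terms sum to $(e-2)^2$, and the last becomes $(m+1)^2-(e-2)^2$.

Multiply this relation by $g_ag_bg_cg_d$ and sum over $a,b\ge0$ and $c,d\in\Z$. After shifting indices, the first four terms give the factor $4-eq$, together with boundary terms at $a=-1$ and at $b=-1$. Writing $V_{a,m}=[t^m]V_a$, we get
\[
[t^{m+3}]M=\big(4+(m-1)q\big)[t^{m+2}]M+2V_{-1,m}.
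\]
As $[t^2]M=2$, this is the first claim.

The same summation with $a$ fixed gives the first line below. Lemma~\ref{lem:free} gives the second.
\begin{align*}
V_{a,m+1}&=V_{a-1,m}+\big(3+(m-1+a)q\big)V_{a,m}\\
&=V_{a-1,m}+\big(2+(2a-1)q\big)V_{a,m}+(1+aq)^2V_{a+1,m}.
\end{align*}
Take the first line at $a=0$, and the difference of the two lines at $a=-1$:
\[
V_0=1+tV_{-1}+t(3-q+q\theta)V_0,\qquad (1+q+q\theta)V_{-1}=p^2V_0 .
\]
The equation for $W$ follows by substitution.

These two equations express $V_{-1}^{(k)}-V_0^{(k)}$ and $(1-4t)V_0^{(k)}$ through coefficients of lower order in $q$. The equation for $M$ then does the same for $(1-4t)M^{(k)}-2t^3V_{-1}^{(k)}$. The last claim follows by induction on $k$.
\end{proof}

This completes the proof of Theorem~\ref{thm:perm}.

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
The first two recurrences are \eqref{eq:PT}. By Lemmas~\ref{lem:PT} and~\ref{lem:MW}, and then by \eqref{eq:PW},
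\begin{align*}
t^{-2}\Lambda(t^2TW)&=(1-4t)TW-W\cdot qt(\theta-1)T-T\cdot qt\,\theta W\\
&=tW+p\,(tPW)(T-t)-pT(V_0-1)\\
&=tV_{-1}-pT(T-2t)/t.
\end{align*}
When we apply $\Lambda$ to \eqref{eq:main}, the series $V_{-1}$ cancels, and we are left with
\begin{equation}\label{eq:S}
\Lambda S=2t^2+2pt\,T(T-2t).
\end{equation}
The coefficient of $t^{n+1}$ is the third recurrence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Put $\hat P=pP$, $\hat T=T/t-1$ and $\hat S=S/t^2$. Equations \eqref{eq:PT} and \eqref{eq:S} become
\begin{gather*}
\hat P=p+t\hat P^2+qt(1+\theta)\hat P,\qquad \hat T=2t+2t\hat T+t\hat P\hat T+qt\,\theta\hat T,\\
\hat S=2+4t\hat S+qt(\theta-1)\hat S+2pt(\hat T^2-1).
\end{gather*}
Their first coefficients in $q$ are
\[
\hat P^{(0)}=u,\quad \hat P^{(1)}=\frac{1-4\rho-\rho^2}{4\rho^2},\quad \hat T^{(0)}=\frac1\rho-1,\quad
\hat S^{(0)}=\frac1{2\rho^4}-\frac1{\rho^3}+\frac3{2\rho^2}+\frac1\rho .
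\]
The others are given by
\begin{align*}
\hat P^{(k)}&=\frac{1-\rho^2}{4\rho}\Big((1+\theta)\hat P^{(k-1)}+\sum_{i=1}^{k-1}\hat P^{(i)}\hat P^{(k-i)}\Big)&&(k\ge2),\\
\hat T^{(k)}&=\frac{1-\rho}{2\rho}\Big(\theta\hat T^{(k-1)}+\sum_{i=1}^{k}\hat P^{(i)}\hat T^{(k-i)}\Big)&&(k\ge1),\\
\hat S^{(k)}&=\frac{1-\rho^2}{4\rho^2}\Big((\theta-1)\hat S^{(k-1)}+2\,[q^k]\,p(\hat T^2-1)\Big)&&(k\ge1).
\end{align*}
Let $\cL[i,j]$ be the span of $\rho^i,\dots,\rho^j$. Since $\theta\rho^i=\frac i2(\rho^i-\rho^{i-2})$, the operator $\theta$ maps $\cL[i,j]$ into $\cL[i-2,j]$. By induction, for $k\ge1$,
\[
\hat P^{(k)}\in\cL[1-3k,k-1],\qquad \hat T^{(k)}\in\cL[-3k-1,k-1].
\]
Hence $[q^k]\,p(\hat T^2-1)\in\cL[-3k-2,k-1]$, and $\hat S^{(k)}\in\cL[-4k-4,k-1]$.

Only $\theta\hat S^{(k-1)}$ contributes to $\rho^{-4k-4}$, and it multiplies the previous extreme coefficient by $k/2$. So this coefficient is $k!/2^{k+1}$. Multiplying by $t^2=(1-\rho^2)^2/16$ proves the first two claims.

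Now substitute $\rho=(2-u)/u$ and $t=(u-1)/u^2$. Then $R_k=t^{-k}S^{(k)}$ is $u^{k-3}(u-1)^{-k}(2-u)^{-4k-4}$ times a polynomial of degree at most $5k+7$. A permutation with an interior point has at least four records. So for $k\ge1$ the function $R_k$ vanishes to order at least $4$ at $u=1$. This gives the form \eqref{eq:conj} and the bound on the degree. Letting $u\to2$ gives $2^kQ_k(2)=4^k\,2^{4k+4}\,k!/2^{k+5}$, as required.
\end{proof}

\section{The encoding for permutominoes}\label{sec:code}

\subsection{Skeletons and their fillings}
Let $\Pi$ be a permutomino with $k$ interior turnpoints. An open quadrant that meets the region inside $\Pi$ also meets $\Pi$.

A \emph{fold} is a side at both ends of which $\Pi$ turns the same way. Both ends of a left-turning fold are interior. Indeed, three quadrants at such an end meet the inside of $\Pi$, and the fourth meets the side attached to the other end. So there are at most $k$ left-turning folds. There are four more right turns than left turns, and hence at most $k+4$ right-turning folds.

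Call a turnpoint \emph{special} if it is interior or is an end of a fold. There are at most $5k+8$ special turnpoints. They cut $\Pi$ into \emph{arcs}, each of which is a single side or a monotone staircase. We use the following fact and its rotations.
\begin{itemize}
\item[$(*)$] The inner turnpoints of an arc going north and east are NW records.
\end{itemize}
Indeed, neither side at such a point is a fold, so its SW and NE quadrants meet $\Pi$. Its SE quadrant meets the inside of $\Pi$, and the point is not interior.

The horizontal and vertical lines through the special turnpoints are the \emph{main lines}. They include the boundary of the bounding box. They divide the box into open vertical \emph{strips}, open horizontal strips, and open \emph{cells}.

The components of $\Pi$ in the cells are the \emph{pieces}. A piece is \emph{bent} if it contains a turnpoint. Its \emph{inner sides} are the sides of $\Pi$ that it contains entirely. A line is \emph{marked} if the side it carries meets a main line. Thus the unmarked lines are exactly those that carry inner sides. The spaces between consecutive parallel marked lines are the \emph{gaps}. A bent piece \emph{spans} the gaps lying between its two endpoints.

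\begin{lemma}\label{lem:thin}
In each vertical strip, $\Pi$ consists of disjoint monotone paths crossing the strip, and only the highest and the lowest can have turnpoints. The analogous statement holds for horizontal strips. Each gap is spanned by at most two bent pieces, and each cell contains at most two pieces.
\end{lemma}
\begin{proof}
The paths are portions of arcs, whose ends lie on main lines. Take a turnpoint on a path that is neither highest nor lowest. Its vertical line carries only one side, so the paths above and below cross this line horizontally. The turnpoint is then interior, which is impossible in an open strip. The claim on gaps follows.

Each path meets a cell in at most one piece. So at most two pieces of a cell have a vertical part, and at most two have a horizontal part. Among three pieces, one would be a horizontal segment and one a vertical segment, and these would cross.
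\end{proof}

The \emph{skeleton} of $\Pi$ is obtained by erasing the unmarked lines and the bent pieces. For each bent piece we remember its endpoints and its first and last directions, and we remember which turnpoints are special. Marked lines are recorded only up to their order. An arc meets each main line in a connected set, so there are finitely many skeletons for each $k$.

To form a \emph{filling} of a skeleton $\Sigma$, insert new lines in the gaps. Then replace each bent piece by a monotone staircase with the prescribed endpoints and end directions. Every new line must carry exactly one inner side, and no marked line may carry one. A filling is a closed rectilinear curve with one side on each line. Its only possible self-intersections are crossings of two pieces inside a cell.

The \emph{code} of a filling has one word for each gap. This word lists, for the successive new lines of the gap, the piece that owns the side on that line. By Lemma~\ref{lem:thin} its alphabet has at most two letters, which play the roles of $U,D$ or $L,R$.

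The end directions of the $i$-th bent piece fix the difference $\delta_i\in\{-1,0,1\}$ between its numbers of vertical and horizontal inner sides. A tuple of words is \emph{balanced} if it satisfies these conditions. A balanced tuple has exactly one decoding, because a monotone staircase is determined by the lines it uses. So fillings are in bijection with balanced tuples.

\begin{proposition}\label{prop:fill}
Let $\Sigma$ be the skeleton of a permutomino $\Pi_0$ with $k$ interior turnpoints. Every filling of $\Sigma$ without crossings is a permutomino with $k$ interior turnpoints and skeleton $\Sigma$.
\end{proposition}
\begin{proof}
Let $\Pi$ be such a filling, and carry over the arcs and special turnpoints from $\Pi_0$. Each arc keeps its directions, so $\Pi$ and $\Pi_0$ have the same folds. An open quadrant at a special turnpoint is a union of cells and of parts of main lines. Whether it meets the curve is therefore determined by $\Sigma$. So the same special turnpoints are interior in $\Pi$ and $\Pi_0$. It remains to prove $(*)$ for $\Pi$.

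Let $z$ be an inner turnpoint of an arc $\Gamma$ of $\Pi$ going north and east. If $z$ is on a main line, let $z_0$ be the same turnpoint in $\Pi_0$. Otherwise let $z_0$ be any turnpoint of the corresponding piece of $\Pi_0$. Then $z_0$ is a NW record, and it has the same position as $z$ relative to all main lines. Hence the open NW quadrant of $z$ contains no special turnpoint.

Suppose that this quadrant meets an arc $\Gamma'$. It contains neither end of $\Gamma'$. So $\Gamma'$ is an increasing staircase other than $\Gamma$, and it reaches the vertical line of $z$ from the left, above $z$.

If that line is main, this contact is recorded in $\Sigma$, contradicting that $z_0$ is a NW record. Otherwise $\Gamma$ and $\Gamma'$ cross the vertical strip of $z$ disjointly, with $\Gamma'$ above $\Gamma$. Their order can be read on the boundary of the strip, so it is the same in $\Pi_0$. Then $\Gamma'$ passes horizontally above $z_0$, again a contradiction.
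\end{proof}

This proves the first paragraph of Theorem~\ref{thm:mino}.

\subsection{Generating functions}
Let
\[
\cK=\Q\big[\zeta,\ \zeta^{-1},\ (1-\zeta^j)^{-1}:j\ge1\big].
\]
It contains $t=\zeta/(1+\zeta)^2$. Give weight $z_i$ to the vertical inner sides of the $i$-th bent piece, and weight $t/z_i$ to its horizontal inner sides. Up to a power of $t$, the generating function of all fillings of $\Sigma$ is the constant term in $z_1,\dots,z_r$ of
\begin{equation}\label{eq:ct}
\prod_iz_i^{-\delta_i}\prod_{\text{vertical gaps}}\frac1{1-\sum z_i}\ \prod_{\text{horizontal gaps}}\frac1{1-\sum t/z_i}.
\end{equation}
Each sum runs over the pieces that span the gap.

\begin{lemma}\label{lem:ct}
If each sum in a product of the form \eqref{eq:ct} has at most two terms, then its constant term belongs to $\cK$.
\end{lemma}
\begin{proof}
We use partial fractions in the field $\Q((z_1))\cdots((z_r))((t))$, following Xin~\cite{Xin}. Let $F$ be a rational function whose denominator splits into factors $z_r-w$, with $w$ free of $z_r$. Each $(z_r-w)^{-j}$ expands either in powers of $z_r/w$ or in powers of $w/z_r$. So the constant term of $F$ in $z_r$ is the sum of the residues of $F\,dz_r/z_r$ at some of its poles.

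Residues are invariant under the change of variables
\[
z_i=\frac{\omega_i-\zeta}{(1+\zeta)(\omega_i-1)},\qquad \frac{dz_i}{z_i}=\frac{d\omega_i}{\omega_i-\zeta}-\frac{d\omega_i}{\omega_i-1}.
\]
Direct computation gives
\begin{align*}
1-z_i-z_j&=\frac{(1-\zeta)(1-\omega_i\omega_j)}{(1+\zeta)(\omega_i-1)(\omega_j-1)},&
1-z_i&=\frac{\zeta\omega_i-1}{(1+\zeta)(\omega_i-1)},\\
1-\frac t{z_i}-\frac t{z_j}&=\frac{(1-\zeta)(\omega_i\omega_j-\zeta^2)}{(1+\zeta)(\omega_i-\zeta)(\omega_j-\zeta)},&
1-\frac t{z_i}&=\frac{\omega_i-\zeta^2}{(1+\zeta)(\omega_i-\zeta)}.
\end{align*}
Let $\cA_r$ be the ring obtained from $\cK[\omega_1,\dots,\omega_r]$ by inverting all the elements
\[
\omega_i,\qquad \omega_i\pm\zeta^\ell,\qquad \omega_i-\zeta^{2\ell}\omega_j^{\pm1}\qquad(i\ne j,\ \ell\in\Z).
\]
The product \eqref{eq:ct} lies in $\cA_r$. For $F\in\cA_r$, the finite poles of $F\,dz_r/z_r$ in the variable $\omega_r$ are among $0$, $\pm\zeta^\ell$ and $\zeta^{2\ell}\omega_j^{\pm1}$.

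The difference of two distinct values in this list is a unit of $\cA_{r-1}$. The only case that is not immediate is
\[
\zeta^{2\ell}\omega_j-\zeta^{2\ell'}\omega_j^{-1}=\zeta^{2\ell}\omega_j^{-1}\big(\omega_j-\zeta^{\ell'-\ell}\big)\big(\omega_j+\zeta^{\ell'-\ell}\big).
\]
Hence every finite residue lies in $\cA_{r-1}$. So does the residue at infinity, since all residues sum to zero. Taking the constant term in $z_r$ thus maps $\cA_r$ into $\cA_{r-1}$. We conclude by induction, as $\cA_0=\cK$.
\end{proof}

We remove the fillings that have crossings by inclusion-exclusion, a device used for convex polygons by Bousquet-M\'elou and Guttmann~\cite{BMG}.

\begin{proposition}\label{prop:K}
For every $k$ we have $Cp^{(k)}\in\cK$.
\end{proposition}
\begin{proof}
Fix a skeleton $\Sigma$. In a filling, the crossings in a cell are linearly ordered along its two pieces. If there are $e$ of them, the indicator of $e=0$ is $1-e+\max(e-1,0)$. We therefore count fillings together with a choice in each cell of nothing (sign $+$), one crossing (sign $-$), or two consecutive crossings (sign $+$).

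Mark the two lines through each chosen crossing, and cut both pieces there. Record the endpoints and end directions of the new pieces. This produces one of finitely many \emph{refined skeletons}, in which each gap is still spanned by at most two bent pieces. Conversely, a filling of a refined skeleton is a filling of $\Sigma$ with crossings at the chosen points. The only further condition is that each chosen pair be consecutive.

Let $z,z'$ be consecutive crossings in a cell. By monotonicity they lie on different horizontal lines and different vertical lines, so both pieces are bent. By Lemma~\ref{lem:thin}, every line strictly between $z$ and $z'$ carries a side of one of the two portions joining $z$ to $z'$. This side is inner and is not crossed, so its line is unmarked even in the refined skeleton.

The two portions therefore span a single vertical gap and a single horizontal gap, which no other piece spans. They can be chosen independently of the rest of the filling. They have no crossing between $z$ and $z'$ exactly when they form a parallelogram permutomino or its mirror image. Parallelogram permutominoes of size $i+2$ are counted by the Catalan number $C_{i+1}$~\cite{FFGPR}, so the two portions contribute the factor $u^2=(1+\zeta)^2$.

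The other pieces contribute a power of $t$ times a constant term to which Lemma~\ref{lem:ct} applies. Summing over the finitely many refined skeletons gives an element of $\cK$.
\end{proof}

\section{The dominant term for permutominoes}\label{sec:growth}

\subsection{Convex permutominoes and pockets}
We use the description of convex permutominoes by their reentrant corners, due to Bernini \emph{et al.}~\cite{BDPR}, written with Duchi's letters. Take $h\in\{U,D\}^m$, $v\in\{L,R\}^m$ and $a\in\Z$. From now on we put
\[
b=|v|_L-a,\qquad c=|h|_U-b,\qquad d=|h|_D-a .
\]
Label the inner vertical lines of an $(m+1)\times(m+1)$ box by $h$, and its inner horizontal lines by $v$.

When $a,b,c,d\ge0$, remove staircase-shaped regions at SW, NW, NE and SE, with $a,b,c,d$ reentrant corners respectively. From left to right, the $U$ lines carry the corners of the NW and then the NE region. The $D$ lines carry those of SW and then SE. From bottom to top, the $L$ lines carry those of SW and then NW, and the $R$ lines those of SE and then NE. What remains is bounded by a convex permutomino of size $m+2$ if and only if opposite regions do not overlap. Every convex permutomino arises exactly once.

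Now let $\Pi$ be any permutomino. A \emph{NW outer corner} is a point of $\Pi$ whose \emph{closed} NW quadrant contains no other point of $\Pi$. The other three kinds are defined likewise. Every closed NW quadrant that meets $\Pi$ contains a NW outer corner. So a turnpoint that is a NW record is a NW outer corner or shares a side with one.

The diagonal rays going outwards from the outer corners are pairwise disjoint and do not meet $\Pi$ again. By the Jordan curve theorem, $\Pi$ visits the outer corners in the cyclic order of these rays. The changes of kind occur along the four sides on the bounding box.

Let $A=(x_A,y_A)$ and $B=(x_B,y_B)$ be consecutive NW outer corners. The curve leaves $A$ eastwards and reaches $B$ northwards, with $2i+1$ turnpoints in between. If $i\ge1$, we call this portion a \emph{pocket} of order $i$. Apart from its first and last sides, it uses $2i$ \emph{extra lines}. The same definitions apply to the other kinds.

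The open NW quadrant of $(x_B,y_A)$ misses $\Pi$, since otherwise it would contain an outer corner between $A$ and $B$. It cannot overlap a quadrant defined in the same way on the SE side, because their union would separate $A$ from $B$. So if we replace each pocket by the single turnpoint $(x_B,y_A)$ and erase the extra lines, we get a convex permutomino. We call it the \emph{hull} of $\Pi$.

Let $(x_1,y_A)$ and $(x_B,y_0)$ be the first and last turnpoints of a pocket. Call the line $x=x_1$ \emph{short} if $x_1<x_B$, and the line $y=y_0$ short if $y_0>y_A$. The $2i-1$ middle turnpoints share no side with an outer corner, so they are interior. If $x_1>x_B$, the first turnpoint could only be a NW record. But $B$ lies in its NW quadrant, so it is interior too. The last turnpoint is treated in the same way. Hence:
\begin{itemize}
\item[$(**)$] A pocket of order $i$ with $e$ short lines has at least $2i+1-e$ interior turnpoints.
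\end{itemize}

The case $i=1$, $e=2$ is impossible, since $(x_1,y_0)$ would lie in the empty quadrant above. So each pocket has at least two interior turnpoints. A permutomino without pockets is convex, and therefore $Cp^{(1)}=0$.

\subsection{The order of the pole}
\begin{lemma}\label{lem:growth}
For fixed $k\ge2$ there is $\varepsilon>0$ such that, for large $n$,
\[
\varepsilon\, n^{k+1}4^n\le[t^n]\,Cp^{(k)}\le n^{k+1}4^n(\log n)^{O(1)}.
\]
\end{lemma}
\begin{proof}
\emph{Upper bound.} By $(**)$ there are boundedly many pockets and extra lines. There are $O(n4^n)$ triples $(h,v,a)$ for the hull, and each hull comes from at most $n^{O(1)}$ permutominoes. The words with a run of $\log^2n$ equal letters form a fraction smaller than every power of $1/n$, so we may discard them. All sides of the hull then have length $O(\log^2n)$.

A pocket can be attached to $O(n)$ reentrant corners. Each of its $e$ short lines has $O(\log^2n)$ positions, and each of its other $2i-e$ extra lines has $O(n)$ positions. This gives $n^{2i+1-e}(\log n)^{O(1)}$ choices, and $(**)$ gives the bound.

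\emph{Lower bound.} Let $j=\lceil k/2\rceil$ and $m=n-j-2$. For almost all pairs $(h,v)$, the two letter counts in every prefix of either word differ by at most $m^{2/3}$. Take such a pair and $a\in[m/8,m/4]$. The four staircases are then within $O(m^{2/3})$ of the sides of the rectangle with vertices
\[
(0,2a),\quad(m-2a,m),\quad(m,m-2a),\quad(2a,0).
\]
This is the shape found by Borga and Slivken~\cite{BS} for square permutations. So for a small fixed $\delta>0$ there are at least $\delta m4^m$ convex permutominoes $H$ with the following property: at least $\delta m$ of their NW reentrant corners are at distance more than $2\delta m$ from the other three staircases and from the boundary of the box.

Take such a corner $(x,y)$. Choose half-integers $x_1<\dots<x_j$ in $(x,x+\delta m)$, except that $x_1=x-\frac12$ when $k$ is odd. Choose half-integers $y_1>\dots>y_{j-1}$ in $(y-\delta m,y)$. There are $k-1$ free coordinates.

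Replace the corner by the following detour. Go east to $x_1$, south to $y_1$, east to $x_2$, and so on until reaching $x_j$. Then go north to $y+\frac12$ and west to $x$. After renumbering the lines we have a permutomino of size $n$ with hull $H$.

Exactly $k$ of its turnpoints lie strictly inside $H$. They are interior, because each of their quadrants contains an outer corner of $H$. The others lie on $H$ and are records. This constructs at least a constant times $m4^m\cdot m\cdot m^{k-1}$ distinct permutominoes.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:mino}]
The case $k=0$ is \eqref{eq:cp}, so let $k\ge2$. By Proposition~\ref{prop:K} we have $Cp^{(k)}=f(\zeta)$, where the finite poles of the rational function $f$ are $0$ or roots of unity. As $\zeta=(1-\rho)/(1+\rho)$, we can write $f(\zeta)=A+B\rho$ with
\[
A=\frac{f(\zeta)+f(1/\zeta)}2\in\Q(t),\qquad B=\frac{f(\zeta)-f(1/\zeta)}{2\rho}\in\Q(t).
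\]
For $\zeta=e^{2\pi ir}$ we have $t=1/(4\cos^2\pi r)$. This locates the nonzero poles of $A$ and $B$.

We have $|\zeta|<1$ outside $[1/4,\infty)$, so $Cp^{(k)}$ is analytic there. Near $t=1/4$ it is meromorphic in $\rho$. By singularity analysis~\cite[Chapter~VI]{FS}, a pole of order $e\ge1$ in $\rho$ gives coefficients asymptotic to a nonzero constant times $n^{e/2-1}4^n$. If there is no pole, the coefficients are $O(4^n)$. Lemma~\ref{lem:growth} forces $e=2k+4$, with a positive leading coefficient. This gives the stated form, with $c_k=A_k(1/4)/(k+1)!$.
\end{proof}

\section{Permutominoes with two interior turnpoints}\label{sec:two}

We prove Proposition~\ref{prop:two}. By $(**)$, a permutomino with two interior turnpoints has a single pocket, of order $1$ and with one short line. Up to the eight symmetries of the square, this pocket is on the NW side and has $x_1<x_B$ and $y_0<y_A$.

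The permutomino is then determined by its hull and by the unit square of the hull that contains $(x_1,y_0)$. This square can be any one to the left of the top side whose row stays inside the hull up to the next $U$ line.

\paragraph{Translation into words.}
Index the unit squares by $(X,Y)$ with $0\le X,Y\le m$. Write $h_{\le X}$ and $h_{>X}$ for the prefix of length $X$ and the rest of $h$, and similarly for $v$. For a triple $(h,v,a)$ put
\[
\alpha=a+|v_{\le Y}|_R-|h_{\le X}|_D,\qquad \beta=a+|h_{\le X}|_U-|v_{\le Y}|_L .
\]
Then $\alpha-\beta=Y-X$. The square $(X,Y)$ lies in the SE, NW, SW or NE region when $\alpha<0$, $\beta<0$, $Y<\alpha$ or $m-Y<\beta$ respectively. The reflection in a horizontal axis exchanges $a$ with $b$ and $c$ with $d$. It replaces $(\alpha,\beta)$ by $(m-Y-\beta,\,Y-\alpha)$.

Call a triple \emph{blocked} if $\alpha=\beta=-1$ at some square, and \emph{co-blocked} if its reflection is blocked. Along the diagonal, $\alpha=\beta$ goes from $a$ to $c$ by steps of size at most $1$. A square with $\alpha,\beta<0$ forces a negative value on the diagonal. So a triple with $a,b\ge0$ codes a convex permutomino exactly when it is neither blocked nor co-blocked.

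In a blocked triple, some prefix of $h$ has more than $a$ letters $D$ and fewer than $b$ letters $U$. In a co-blocked triple, some prefix has fewer than $a$ letters $D$ and more than $b$ letters $U$. These two kinds of prefix cannot coexist.

Consider the triples with a distinguished square such that
\[
a\ge0,\qquad \alpha,\beta\ge0,\qquad Y\ge\alpha,\qquad |v_{>Y}|_L>\beta .
\]
The last condition is $|h_{\le X}|_U<b$, which says that the square is left of the top side. Give these objects the weight $t^m$. Let
\begin{itemize}
\item $E_1$ count those that are not blocked;
\item $E_2$ count those that are co-blocked;
\item $E_3$ count those that are not blocked and in which $h_{>X}$ begins with $D^{\alpha+1}$.
\end{itemize}
In the third family the row leaves the hull before the next $U$ line. By the remark on prefixes, the last two families are disjoint subsets of the first. Therefore
\[
Cp^{(2)}=8t^3(E_1-E_2-E_3).
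\]

\paragraph{Generating functions.}
Start from a square with values $\alpha,\beta\ge-1$. Consider the pairs of suffixes $(h',v')$ with $|h'|-|v'|=\alpha-\beta$, weighted by $t^{|v'|}$. Put $\kappa=t/(1-2t)$. Then:
\begin{itemize}
\item for $\alpha,\beta\ge0$, the pairs with $|v'|\ge\beta$ have series $2^\alpha(2t)^\beta/\rho^2$;
\item the pairs with $|v'|_L>\beta$ have series $2^{\alpha+1}\kappa^{\beta+1}/\rho^2$;
\item the pairs that reach a square with values $(-1,-1)$ have series $G(\alpha,\beta)=\zeta u^\alpha(tu)^\beta/\rho^2$, and they all satisfy $|v'|_L>\beta$.
\end{itemize}
The first formula is immediate. The second follows by cutting $v'$ after its $(\beta+1)$-th letter $L$.

For the third, suppose first that $\alpha=\beta$. The diagonal values form a bicolored Motzkin path, whose first passage to $-1$ has series $\zeta^{\alpha+1}$. The rest of the path is free. The general case follows by induction on $|\alpha-\beta|$, from
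\[
G(\alpha,\beta)=\begin{cases}G(\alpha-1,\beta)+G(\alpha,\beta+1)&\text{if }\alpha>\beta,\\ t\,G(\alpha+1,\beta)+t\,G(\alpha,\beta-1)&\text{if }\alpha<\beta.\end{cases}
\]
The same three formulas count prefixes, after exchanging $\alpha$ with $\beta$ and $L$ with $R$.

Squares north-west of the distinguished one have $\alpha\ge0$, and those south-east of it have $\beta\ge0$. So blocking can occur only within the prefixes or within the suffixes. Prefixes that are not blocked automatically give $a\ge0$. With all sums taken over $\alpha,\beta\ge0$, we obtain
\begin{align*}
\rho^4E_1&=\sum\big(2^\beta(2t)^\alpha-\zeta u^\beta(tu)^\alpha\big)\big(2^{\alpha+1}\kappa^{\beta+1}-\zeta u^\alpha(tu)^\beta\big),\\
\rho^4E_3&=\sum\big(2^\beta(2t)^\alpha-\zeta u^\beta(tu)^\alpha\big)\big(\kappa^{\beta+1}-(tu)^{\beta+1}\big).
\end{align*}
In the second sum, the suffixes start from the values $(-1,\beta)$ reached after $D^{\alpha+1}$.

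After reflection, $E_2$ counts the blocked objects with $\beta\ge0$, $Y\ge\alpha$ and $|v_{\le Y}|_R<\alpha$. The last condition prevents blocking within the prefixes. The remaining conditions, $b\ge0$ and $m-Y\ge\beta$, follow from blocking within the suffixes. Hence
\[
\rho^4E_2=\sum 2^\beta\big((2t)^\alpha-\kappa^\alpha\big)\,\zeta u^\alpha(tu)^\beta .
\]

These are geometric sums. We use $1-tu=1/u$, $1-2tu=\rho$, $1-tu^2=u\rho$, $1-2\kappa=\rho^2/(1-2t)$ and $1-u\kappa=\rho/(u(1-2t))$, and find
\[
\rho^6E_1=\frac{2t}{\rho^2}-\zeta(1+2tu-t),\qquad
\rho^6E_2=\zeta(1-u+2tu),\qquad
\rho^6E_3=\frac{t\zeta}{1-2t}-tu\zeta^2\rho .
\]
Substituting $u=(1-\rho)/(2t)$ and $\zeta=u-1$ gives
\[
\rho^6(E_1-E_2-E_3)=\frac{(2-3t)\,\rho}{2t(1-2t)}-\frac{2-11t+6t^2+8t^3}{2t(1-4t)},
\]
which proves Proposition~\ref{prop:two}.\qed

\end{document}
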